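\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\title{On the treewidth of hyperbolic random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyperbolic random graphs are a standard model of scale-free networks, and
several algorithms for them rely on small separators. For a power-law exponent
$2<\beta<3$, their treewidth is $\Theta(n^{(3-\beta)/2})$ (Bl\"asius,
Friedrich and Krohmer. ESA, 2016). For $\beta\ge3$, that work left even the
order of magnitude open. Its upper bounds are $O(\log^2n)$ for $\beta=3$ and
$O(\log n)$ for $\beta>3$, while cliques give only
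$\Omega(\log n/\log\log n)$.

We determine the treewidth up to a factor $1+o(1)$ for all parameters. For
$\beta<3$ we obtain the leading constant in closed form. For $\beta>3$ the
treewidth is asymptotic to $\ln n/\ln\ln n$. For $\beta=3$ the same holds up
to and including the average degree at which the giant component emerges.
Above that degree, the treewidth is asymptotic to a positive constant times
$\ln n$.
\end{abstract}

\section{Introduction}

The treewidth of a graph measures how well it can be taken apart along small
separators. Many NP-hard problems can be solved in time that is exponential
only in this parameter. Its typical value in a network model therefore tells
us what to expect from divide-and-conquer algorithms on such networks.

\textbf{Euclidean random graphs.}
For random geometric graphs in the plane with constant average degree, the
treewidth follows the percolation transition. It is
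$\Theta(\log n/\log\log n)$ below the threshold for a giant component
\cite{MP} and $\Theta(\sqrt n)$ above it \cite{LM}.

\textbf{Hyperbolic random graphs.}
Krioukov et al.\ \cite{Kri} place $n$ random nodes in a hyperbolic disc and
join nearby pairs. The model has two parameters, $\alpha$ and $\nu$. For
$\alpha>\frac12$ the degrees follow a power law with exponent
$\beta=2\alpha+1$, and the average degree is asymptotically proportional to
$\nu$ \cite{GPP}.

\textbf{Known properties.}
There is a giant component if $\beta<3$ and none if $\beta>3$ \cite{BFM}. For
$\beta=3$, where the nodes are uniform in the disc, it emerges at a critical
value $\nu_c\in(0,\infty)$ \cite{FM}. The clique number is
$\Theta(n^{1-\alpha})$ for $2<\beta<3$ and $\Theta(\log n/\log\log n)$ for
$\beta\ge3$ \cite{FKclique}. Further results concern the diameter
\cite{FK,MS}, the spectral gap \cite{KM} and the degeneracy \cite{BMRS}.

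\textbf{Treewidth.}
The closest earlier work is by Bl\"asius, Friedrich and Krohmer \cite{BFK}, who
bound the treewidth by cutting the disc along straight lines. Table~\ref{tab}
compares their bounds with the clique number. To our knowledge, none of the
gaps has been closed since. Cliques cannot close all of them, because we show
that the treewidth exceeds the clique number by an unbounded factor when
$\beta=3$ and $\nu>\nu_c$.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
\textbf{Regime}&\textbf{Lower} \cite{FKclique}&\textbf{Upper} \cite{BFK}&
\textbf{This paper}\\
\midrule
$2<\beta<3$&$\Omega(n^{1-\alpha})$&$O(n^{1-\alpha})$&
$c_\alpha\nu^\alpha n^{1-\alpha}$\\
$\beta=3$, $\nu>\nu_c$&$\Omega(\log n/\log\log n)$&$O(\log^2n)$&
$\min\{3\gamma_-,\gamma_-+\gamma_+\}\ln n$\\
$\beta=3$, $\nu\le\nu_c$&$\Omega(\log n/\log\log n)$&$O(\log^2n)$&
$\ln n/\ln\ln n$\\
$\beta>3$&$\Omega(\log n/\log\log n)$&$O(\log n)$&$\ln n/\ln\ln n$\\
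\bottomrule
\end{tabular}
\caption{The treewidth of hyperbolic random graphs. The last column is exact
up to a factor $1+o(1)$.}
\label{tab}
\end{table}

\textbf{Our contribution.}
The following three theorems cover all fixed $\alpha,\nu>0$. We write whp for
``with probability $1-o(1)$''.

\begin{theorem}\label{thm:poly}
Let $0<\alpha<1$. Whp, the treewidth and the pathwidth of the hyperbolic random
graph are both $(c_\alpha+o(1))\nu^\alpha n^{1-\alpha}$, where
\[
c_\alpha=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{\sin^\alpha\theta}
=\frac{\Gamma(\frac{1-\alpha}2)}{\sqrt\pi\,\Gamma(1-\frac\alpha2)}.
\]
\end{theorem}

\begin{theorem}\label{thm:sub}
Let $\alpha>1$, or let $\alpha=1$ and $\nu\le\nu_c$. Whp, the treewidth is
$(1+o(1))\ln n/\ln\ln n$.
\end{theorem}

\begin{theorem}\label{thm:log}
Let $\alpha=1$ and $\nu>\nu_c$. Whp, the treewidth is
$(\min\{3\gamma_-,\gamma_-+\gamma_+\}+o(1))\ln n$, where the constants
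$\gamma_-,\gamma_+\in(0,\infty)$ depend only on $\nu$ and are defined in
\eqref{eq:gamma}.
\end{theorem}

They are proved in Sections~\ref{sec:poly}, \ref{sec:sub} and \ref{sec:log}.
Informally, one has to delete $\gamma_-\ln n$ nodes to cut the graph at the
cheapest angle, and $\gamma_+\ln n$ nodes at the most expensive one. We
characterize these constants by large deviation rates but have no closed form
for them. Each term of the minimum is the smaller one for some $\nu$
(Corollary~\ref{cor:both}). The upper bounds for $\alpha\ne1$ refine
constructions from \cite{BFK,BFFK}. The main work is in the lower bound for
$\alpha<1$ and in the case $\alpha=1$.

Our starting point is the diameter bound of Friedrich and Krohmer \cite{FK}.
They observe that an edge cannot pass under a more central node without being
attached to it. Since every run of polylogarithmically many sectors contains a
central node, this confines all paths. We use their observation to turn edges
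that cover the circle into a bramble, which bounds the treewidth from below.
For the upper bounds at $\alpha=1$ we use their sector argument on every scale,
with cheap cuts in the place of central nodes.

\section{Notation and Preliminaries}\label{sec:pre}

Let $N=n/\nu$, $R=2\ln N$ and $L=\ln n$. (In the notation of \cite{GPP,FK},
$\nu=e^{-C/2}$.) The hyperbolic random graph $G$ has $n$ independent nodes
$v=(r_v,\varphi_v)$. The angle $\varphi_v$ is uniform, and $r_v\in[0,R]$ has
density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Two nodes are adjacent if
their hyperbolic distance is at most $R$. Implicit constants may depend on
$\alpha$ and $\nu$.

The \emph{weight} of $v$ is $w_v=e^{R-r_v}\in[1,N^2]$. Its \emph{position} is
$x_v=N\varphi_v/2$, a point on a circle $\T$ of length $\pi N$. We write
$|x-y|$ for the distance on $\T$. For $1\le y\le N^2$,
\begin{equation}\label{eq:tail}
\Pr[w_v>y]=y^{-\alpha}\Big(\frac{1-(y/N^2)^\alpha}{1-N^{-2\alpha}}\Big)^2
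\le y^{-\alpha}.
\end{equation}
By the hyperbolic law of cosines, nodes with weights $w,w'$ and positions at
distance $d$ are adjacent if and only if
\begin{equation}\label{eq:adj}
\sin^2\frac dN\le\frac{ww'}{N^2}\cdot
\frac{\big(1-\frac{w}{w'N^2}\big)\big(1-\frac{w'}{wN^2}\big)}
{(1-w^2/N^4)(1-w'^2/N^4)}.
\end{equation}
In particular, every edge satisfies
\begin{equation}\label{eq:len}
d\le3\sqrt{ww'}.
\end{equation}
Indeed, the last fraction in \eqref{eq:adj} is at most $16/9$ if
$w,w'\le N^2/2$, and otherwise $d\le\pi N/2$ suffices.

Adjacency is \emph{monotone}: an edge survives if we decrease $d$ or increase
a weight. The latter holds because the ball of radius $R$ around a node is
convex and contains the origin. We also use the \emph{idealized graph} on a set
of nodes, in which the rule is $d\le\sqrt{ww'}$. This rule is monotone too.

The \emph{arc} of an edge is the shorter closed arc between the positions of
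its endpoints. The edge \emph{passes over} each point of its arc. Two node sets
\emph{touch} if they intersect or are joined by an edge. We need the
observation of \cite{FK} in the following form; compare the crossing lemma in
\cite{FM}.

\begin{lemma}\label{lem:under}
In $G$ or in an idealized graph, suppose that exactly one endpoint of an edge
$e$ has its position in the arc of an edge $f$. Then $e$ and $f$ touch.
\end{lemma}
\begin{proof}
Let $f=\{u,z\}$ and $e=\{v,y\}$, with $v$ in the arc of $f$, and assume the four
nodes are distinct. The arc of $e$ contains an end of the arc of $f$, say $z$.
So $v$ lies between $u$ and $z$, and $z$ lies between $v$ and $y$. By
monotonicity, $\{u,v\}$ is an edge if $w_v\ge w_z$, and $\{z,y\}$ is an edge
otherwise.
\end{proof}

\medskip\noindent\textbf{Treewidth.}
We use two results of Seymour and Thomas \cite{ST}. First, $\tw\le k-1$ if $k$
cops can capture a visible robber. Here cops are placed on nodes and lifted one
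at a time, and the robber moves arbitrarily fast along paths without cops.
Second, a \emph{bramble} is a family of connected, pairwise touching node sets,
and for every bramble some set of at most $\tw+1$ nodes meets all its members.
Circular arcs, as in the next lemma, were used for hyperbolic random graphs in
\cite{BFFK}.

\begin{lemma}\label{lem:arcs}
Assign closed arcs $J_v\subseteq\T$ to the nodes so that adjacent nodes have
intersecting arcs. Then the pathwidth, and hence the treewidth, is at most
$\max_y|\{v:0\in J_v\text{ or }y\in J_v\}|$.
\end{lemma}
\begin{proof}
As $y$ runs once around $\T$ from $0$, these sets form a path decomposition.
\end{proof}

\medskip\noindent\textbf{Cuts.}
A node set \emph{covers} a set of edges if it contains an endpoint of each of
them. In an idealized graph, let $m(x;X,Y)$ be the least number of nodes that
cover all edges passing over $x$ with both weights in the \emph{layer}
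$[X,Y)$. For $0<X\le Y$, let
\[
Z(x;X,Y)=\big\{v:\ w_v\ge X,\ |x_v-x|\le3\min\{w_v,\sqrt{w_vY}\}\big\},
\qquad Z(x;X)=Z(x;X,X).
\]
For $X\le Y\le Y'$ and $|x-x'|\le3X$ we have
\begin{gather}
m(x;X,Y)\le|Z(x;X,Y)|,\label{eq:dom}\\
0\le m(x;X,Y')-m(x;X,Y)-m(x;Y,Y')\le|Z(x;Y)|,\label{eq:add}\\
|m(x;X,Y)-m(x';X,Y)|\le|Z(x;X)|.\label{eq:shift}
\end{gather}
For \eqref{eq:dom}, take the heavier endpoint of each edge. For \eqref{eq:add},
the two layers are disjoint, and an edge over $x$ between them has its heavier
endpoint in $Z(x;Y)$. For \eqref{eq:shift}, an edge that passes over only one
of $x,x'$ has an endpoint between them.

\medskip\noindent\textbf{The Poisson Point Process.}
Let $\alpha=1$ for the rest of this section. Put $\lambda=\nu/\pi$ and
$W=N/\sqrt L$, and call a node \emph{light} if its weight is below $W$. Let $H$
be the idealized graph on the light nodes of $G$. Let $H^*$ be the idealized
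graph on a Poisson process of intensity $\lambda w^{-2}\,dx\,dw$ on
$\T\times[1,W)$. The following is a version of the approximation in \cite{FM}.

\begin{lemma}\label{lem:couple}
\begin{enumerate}
\item[(a)] Whp, $H$ is an induced subgraph of $G$ and misses only $o(L)$ nodes.
\item[(b)] A property that fails for $H^*$ with probability $O(1/n)$ holds whp
for $H$.
\item[(c)] There is a coupling in which whp the values $m(x;X,Y)$ in $H$ and
$H^*$ differ by at most $6$, for all $x,X,Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:tail}, the density of the weights is $O(w^{-2})$, and it is
$(1+O(N^{-2}))w^{-2}$ on $[1,W)$.

(a) The expected number of nodes that are not light is $O(\sqrt L)$. For light
nodes, \eqref{eq:adj} reads $d\le\sqrt{ww'}(1+O(ww'/N^2))$. The expected number
of light pairs on which the two rules disagree is thus
$O(n^2N^{-3}\Ex[w^{3/2};w<W]^2)=O(W/N)=o(1)$.

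(b) Replace the number $n$ of nodes by a Poisson variable with mean $n$. The
light nodes then form a Poisson process within total variation distance
$O(1/n)$ of the one defining $H^*$. The variable equals $n$ with probability
$\Theta(n^{-1/2})$.

(c) Draw the $n$ nodes and the Poisson number of nodes from one independent
sequence. Whp, the two samples differ only in nodes whose index is within
$n^{2/3}$ of $n$; call these exceptional. Two given nodes are light and form an
idealized edge whose arc meets a given unit arc with probability
$O(N^{-2}\Ex[w;w<W]^2)=O(L^2/n^2)$. So the probability that four disjoint such
edges, each with an exceptional endpoint, pass over a common point is
$O(n(n^{-1/3}L^2)^4)=o(1)$. Otherwise, at every point, six nodes cover all
edges with an exceptional endpoint.
\end{proof}

A binomial or Poisson variable with mean $\mu$ is at least $k$ with probability
at most
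\begin{equation}\label{eq:load}
(e\mu/k)^k,\quad\text{which is at most }n^{-1-\eps+o(1)}
\text{ if }\mu\le L^{o(1)}\text{ and }k=(1+\eps)L/\ln L.
\end{equation}
This controls the sets $Z$. We put $\Lambda=L^4$.

\begin{lemma}\label{lem:crowd}
The following hold in $G$, and also in $H$ and $H^*$.
\begin{enumerate}
\item[(a)] For each $\eps>0$ there is a $\delta>0$ such that whp
$|Z(x;X,Y)|\le\eps L$ for all $x$ and all
$1\le X\le Y\le\min\{n^\delta X,W\}$. In particular, whp $|Z(x;X)|=o(L)$
uniformly in $x$ and $X\in[1,W]$.
\item[(b)] Whp, for all $\ell\in[1,\pi N]$ and all $a,b,c$ in a common arc of
length $\ell$,
\[
\Big|\bigcup_{x\in\{a,b,c\}}Z\big(x;\tfrac{\ell}{3\Lambda},\ell\big)\Big|
\le(1+o(1))L/\ln L.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Round $X$ down and $Y$ up to powers of two, and then round $x$ to a grid of
mesh between $X/2$ and $X$. If we also replace the factor $3$ in the definition
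of $Z$ by $4$, the set only grows. Its expected size is $O(1+\ln(Y/X))$.

In (a) there are $O(nL^2)$ rounded sets, each of mean $O(1+\delta L)$. For small
$\delta$, each has more than $\eps L$ nodes with probability at most $n^{-2}$.
In (b) there are $O(n\Lambda^3)$ rounded unions, each of mean $O(\ln L)$, and
\eqref{eq:load} applies.
\end{proof}

\section{Polynomial Upper and Lower Bound}\label{sec:poly}

Let $\alpha<1$ and $\sigma=nN^{-\alpha}=\nu^\alpha n^{1-\alpha}$. For the lower
bound we pair up sectors that a bag separates, and charge the bag for each
pair. Close pairs are the expensive ones. The next lemma provides enough of
them, whatever the shape of the separator.

\begin{lemma}\label{lem:pair}
Color the points of a cycle of even length $M$ so that no color is used more
than $M/2$ times. Then the points can be split into $M/2$ pairs such that the
$j$-th pair has two different colors and cyclic distance at most $j$.
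\end{lemma}
\begin{proof}
We remove one pair at a time, and maintain that no color has more than half of
the remaining points. Before step $j$, consider the gaps between cyclically
consecutive remaining points. At least two gaps have exactly one end in a given
largest color class. Together they contain at most $2(j-1)$ removed points, so
the ends of one of them are at distance at most $j$. Remove these two ends.
Every color that had exactly half of the points loses a point, so the invariant
is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For the upper bound, let $J_v$ consist of the directions of all rays from the
origin that meet the disc of radius $R/2$ around $v$. The discs of adjacent
nodes intersect, and so do their arcs. If $w_v\ge N$, then $J_v=\T$. Otherwise
$J_v$ spans the angle
$2\arcsin(\sinh(R/2)/\sinh r_v)\le2\arcsin(w_v/N)$. In both cases, given $w_v$,
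the arc $J_v$ contains $0$ or meets a fixed unit arc with probability at most
$\frac2\pi\arcsin\min\{1,w_v/N\}+O(1/n)$. By \eqref{eq:tail}, the expected
number of such nodes is at most
\[
\frac{2n}\pi\int_0^{\pi/2}\Pr[w_v>N\sin\theta]\,d\theta+O(1)
\le c_\alpha\sigma+O(1).
\]
A Chernoff bound, a union bound over $O(n)$ unit arcs and Lemma~\ref{lem:arcs}
show that whp the pathwidth is at most $(c_\alpha+o(1))\sigma$.

For the lower bound, fix a large even $M$, put $\tau=4/M$, and split the disc
into $M$ equal sectors. Let $Q_i$ be the set of nodes in sector $i$ with weight
above $\tau N$. As $\tau>\sin(\pi/M)$, monotonicity and \eqref{eq:adj} show
that $Q_i$ is a clique. Whp,
\begin{equation}\label{eq:count}
|\{v\in Q_i:w_v>sN\}|=(s^{-\alpha}+o(1))\,\sigma/M
\quad\text{uniformly in $i$ and }s\ge\tau.
\end{equation}
For fixed $s$ this is a Chernoff bound. Uniformity follows because the left
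side is monotone in $s$, and $s^{-\alpha}$ is continuous and tends to $0$.

Consider any tree decomposition. Each clique $Q_i$ lies in the bag of some tree
node $t_i$. Choose a tree node $t$ such that each branch at $t$ contains $t_i$
for at most $M/2$ indices $i$, and let $S$ be its bag. Color $i$ by the branch
containing $t_i$, or with a color of its own if $t_i=t$. If $i$ and $i'$ have
different colors, then no edge joins $Q_i\setminus S$ to $Q_{i'}\setminus S$.

Let $\{i,i'\}$ be the $j$-th pair from Lemma~\ref{lem:pair}. The distance $d$
between any two nodes in these sectors satisfies
\[
\sin(d/N)\le s_j:=\sin\min\{\pi(j+1)/M,\ \pi/2\}.
\]
If $S$ contains $Q_i$ or $Q_{i'}$, it has at least
$(\tau^{-\alpha}-o(1))\sigma/M$ nodes in the two sectors. Otherwise let $sN$
and $s'N$ be the largest weights in $Q_i\setminus S$ and $Q_{i'}\setminus S$.
The two corresponding nodes are not adjacent, and this stays true if we cap $s$
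and $s'$ at $2/\tau$. By \eqref{eq:adj}, the capped values have product at most
$(1+o(1))s_j^2<2$. Both are at least $\tau$, so the cap was not reached, and
$ss'\le(1+o(1))s_j^2$. All heavier nodes of the two cliques lie in $S$. By
\eqref{eq:count} and the inequality of arithmetic and geometric means, their
number is
\[
(s^{-\alpha}+s'^{-\alpha}+o(1))\,\sigma/M\ge(2s_j^{-\alpha}-o(1))\,\sigma/M .
\]
Different pairs use different sectors, and hence
\[
\frac{|S|}{\sigma}\ge\frac1M\sum_{j=1}^{M/2}
\min\{(M/4)^\alpha,\,2s_j^{-\alpha}\}-o(1).
\]
By Fatou's lemma, the limit inferior of the main term as $M\to\infty$ is at
least $c_\alpha$.
\end{proof}

\section{Cheap and Expensive Cuts}\label{sec:cuts}

To treat $\alpha=1$, we first study the idealized graph $\Gamma_\lambda$ on a
Poisson process of intensity $\lambda w^{-2}\,dx\,dw$ on
$\mathbb R\times[1,\infty)$. Fountoulakis and M\"uller \cite{FM}, who use the
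coordinate $\ln w$, show that $\lambda_c=\nu_c/\pi$ is its percolation
threshold. That is, an infinite component exists with probability $0$ if
$\lambda<\lambda_c$, and with probability $1$ if $\lambda>\lambda_c$.

Translations and the scalings $(x,w)\mapsto(Xx,Xw)$ preserve intensity and
adjacency. Thus $m(x;X,e^tX)$ is distributed as $m_t:=m(0;1,e^t)$. The variable
$m(x;X,Y)$ depends only on the nodes of the layer $[X,Y)$ at distance less than
$Y$ from $x$. Hence, for $Y\le W$, its joint laws over arcs of length $o(N)$
are the same in $\Gamma_\lambda$ and $H^*$. The variable $|Z(x;X,Y)|$ is Poisson
with mean $6\lambda(2+\ln(Y/X))$. We use the Harris inequality, which states
that decreasing events of a Poisson process are positively correlated.

By \eqref{eq:add}, the independence of disjoint layers and the Harris
inequality,
\begin{equation}\label{eq:super}
\begin{aligned}
\Pr[m_{s+t}\le a+b]&\ge e^{-12\lambda}\Pr[m_s\le a]\Pr[m_t\le b],\\
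\Pr[m_{s+t}\ge a+b]&\ge\Pr[m_s\ge a]\Pr[m_t\ge b].
\end{aligned}
\end{equation}
For $\gamma\ge0$, both $\Pr[m_t\le\gamma t]$ and $\Pr[m_t\ge\gamma t]$ are
bounded away from zero for $t$ in a compact subset of $[1,\infty)$. By Fekete's
lemma, the limits
\[
I_-(\gamma)=-\lim_{t\to\infty}\tfrac1t\ln\Pr[m_t\le\gamma t],\qquad
I_+(\gamma)=-\lim_{t\to\infty}\tfrac1t\ln\Pr[m_t\ge\gamma t]
\]
exist and are finite. They are monotone, and convex by \eqref{eq:super}. Clearly
$I_+(0)=0$. By \eqref{eq:dom}, $I_-(\gamma)=0$ for $\gamma>6\lambda$, and
$I_+(\gamma)\to\infty$ as $\gamma\to\infty$. We define
\begin{equation}\label{eq:gamma}
\gamma_-=\inf\{\gamma\ge0:I_-(\gamma)<1\}\in[0,\infty),\qquad
\gamma_+=\sup\{\gamma\ge0:I_+(\gamma)<1\}\in(0,\infty).
\end{equation}
By convexity, $I_->1$ on $[0,\gamma_-)$ and $I_+>1$ on $(\gamma_+,\infty)$.

Let $q_t=\Pr[m_t=0]$ and $\kappa=\kappa(\lambda)=I_-(0)$. From \eqref{eq:add}
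and \eqref{eq:super} we get $e^{-12\lambda}q_sq_t\le q_{s+t}\le q_sq_t$.
Therefore $\kappa=\sup_t(-\ln q_t)/t$ and
\begin{equation}\label{eq:q}
e^{-\kappa t}\le q_t\le e^{12\lambda}e^{-\kappa t}.
\end{equation}
We first look for cuts that cost nothing, using the second moment argument
familiar from random coverings of the line.

\begin{lemma}\label{lem:free}
An interval of length $X\ge1$ contains a point $x$ with $m(x;1,X)=0$ with
probability $\Omega(1)$ if $\kappa<1$, and with probability
$\Omega(1/(1+\ln X))$ if $\kappa=1$.
\end{lemma}
\begin{proof}
Let $X=e^t$ and let $F$ be the Lebesgue measure of the set of such points. Then
$\Ex F\ge X^{1-\kappa}$. Take $x,y$ in the interval at distance $d=2e^s\ge2$.
The variables $m(x;1,e^s)$, $m(y;1,e^s)$ and $m(x;e^s,X)$ are independent. So
both points qualify with probability at most
$q_s^2q_{t-s}=O((Xd)^{-\kappa})$. For $d<2$ we use the bound $q_t$. This gives
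\[
\Ex F^2=O\Big(X^{1-\kappa}\int_0^X\min\{1,u^{-\kappa}\}\,du\Big),
\]
and the claim follows from $\Pr[F>0]\ge(\Ex F)^2/\Ex F^2$.
\end{proof}

Next we show that the rates $\gamma_\pm$ are attained. We embed a branching
process, as in the analysis of branching random walks by Biggins \cite{Big}.

\begin{lemma}\label{lem:ray}
For $\gamma>\gamma_-$ there is a $p>0$ such that every interval of length
$Y\ge1$ contains, with probability at least $p$, a point $x$ with
$m(x;1,Y)\le\gamma\ln Y+1/p$. For $0<\gamma<\gamma_+$, the same holds with
$m(x;1,Y)\ge\gamma\ln Y-1/p$.
\end{lemma}
\begin{proof}
Let $t$ be a large constant. In the first case, call $x$ \emph{good at scale}
$X$ if $m(x;X,e^tX)\le\gamma t$ and $Z(x;X)$ contains no node of the layer
$[X,e^tX)$. By the Harris inequality, this has probability at least
$e^{-12\lambda}\Pr[m_t\le\gamma t]$. In the second case, call $x$ good at scale
$X$ if $m(y;X,e^tX)\ge\gamma t$ whenever $|y-x|\le X$. Fix
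$\gamma'\in(\gamma,\gamma_+)$. By \eqref{eq:shift}, this has probability at
least
\[
\Pr[m_t\ge\gamma't]-\Pr\big[|Z(0;1)|>(\gamma'-\gamma)t\big],
\]
where the last term is superexponentially small. In both cases the relevant
rate is below $1$, so we can fix $t\ge1$ such that the probability of being
good exceeds $16e^{-t}$.

Suppose that $Y=e^{kt}$ for an integer $k$, and start with the point $0$ at
scale $Y$. The children of a point $x$ at scale $X$ are those points
$x+8ie^{-t}X$, with integer $0\le i<e^t/16$, that are good at scale $e^{-t}X$.
They are determined by the nodes of the layer $[e^{-t}X,X)$ at distance less
than $4X$ from $x$. Points of the generation at scale $X$ are at least $8X$
apart. We thus obtain $k$ generations of a Galton--Watson process with mean
greater than $1$. It reaches scale $1$ with probability bounded away from zero.

Let $x$ be a point of the last generation. Its ancestor $x'$ at scale $X$
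satisfies $|x-x'|\le X$. In the second case, \eqref{eq:add} gives
$m(x;1,Y)\ge\gamma kt$. In the first case, take an edge over $x$ whose heavier
endpoint lies in the layer $[X,e^tX)$, where $X<Y$. No node of this layer is in
$Z(x';X)$. Hence the other endpoint lies in the same layer, and the edge also
passes over $x'$. Summing over the layers gives $m(x;1,Y)\le\gamma kt$.

For general $Y$, round it to a power of $e^t$, upwards in the first case and
downwards in the second. The point found lies in one of $O(1)$ fixed intervals
of length $Y$, and translation invariance completes the proof.
\end{proof}

Lemma~\ref{lem:under} now links the cost of cuts to the giant component.

\begin{lemma}\label{lem:crit}
If $\lambda\le\lambda_c$, then $\kappa\le1$. If $\lambda>\lambda_c$, then
$\gamma_->0$.
\end{lemma}
\begin{proof}
We have $0<\kappa(\lambda)\le6\lambda$, and superposing independent processes
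gives $\kappa(\lambda+\lambda')\ge\kappa(\lambda)+\kappa(\lambda')$. So $\kappa$
is strictly increasing and unbounded. As a supremum of continuous functions, it
is lower semicontinuous. Hence there is a $\lambda^*\in(0,\infty)$ with
$\kappa<1$ below $\lambda^*$, $\kappa(\lambda^*)\le1$, and $\kappa>1$ above
$\lambda^*$. We show that $\lambda^*=\lambda_c$.

Suppose that $\kappa<1$, and let $X\ge1$. By Lemma~\ref{lem:free} and the Harris
inequality, the following has probability bounded away from zero: both
$[-2X,-X]$ and $[X,2X]$ contain a point with $m(\cdot\,;1,X)=0$, and $Z(0;X)$
is empty. Then all nodes between the two points, and all their neighbors, have
weight below $X$. So no edge leaves this interval. With positive probability
this happens for infinitely many integers $X$, and then all components are
finite. Thus $\lambda\le\lambda_c$.

Suppose that $\kappa>1$, and fix $a\in(1/\kappa,1)$. Let $E_j$ be the event that
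$m(x;1,j^a)=0$ for some $x\in[j,j+1]$. If $E_j$ holds and no node has its
position in $[j,j+1]$, then $m(j;1,j^a)=0$. The Harris inequality and
\eqref{eq:q} give $\Pr[E_j]\le e^\lambda q_{a\ln j}=O(j^{-a\kappa})$. Almost
surely, $E_j$ therefore fails for all large $j$. For these $j$, collect the
edges with weights below $j^a$ whose arcs meet $[j,j+1]$. Since $a<1$, their
arcs form a locally finite family, and its union is a half-line. Order the
inclusion-maximal arcs from left to right. Consecutive ones intersect and are
not nested, so their edges touch by Lemma~\ref{lem:under}. This yields an
infinite component, and thus $\lambda\ge\lambda_c$.

Finally, let $\lambda>\lambda'>\lambda_c$. We use the thinning argument of
Aizenman et al.\ \cite{ACCFR}. Deleting each node independently with
probability $\rho=1-\lambda'/\lambda$ produces $\Gamma_{\lambda'}$. A given cover
of size at most $\gamma t$ is deleted with probability at least
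$\rho^{\gamma t}$. Hence $I_-(\gamma)\ge\kappa(\lambda')-\gamma\ln(1/\rho)$,
which exceeds $1$ for small $\gamma>0$.
\end{proof}

\section{Sublogarithmic Upper and Lower Bound}\label{sec:sub}

We return to the circle. The sector argument of \cite{FK} shows that cheap cuts
are available everywhere and on every scale. For $\alpha=1$ and fixed $\eps>0$,
let
\[
k=0\quad\text{if }\nu\le\nu_c,\qquad
k=(\gamma_-+\eps)L\quad\text{if }\nu>\nu_c.
\]

\begin{lemma}\label{lem:dense}
Let $\alpha=1$. Whp, for all $\ell\in[\Lambda,\pi N]$, every arc of length
$\ell/3$ contains a point $c$ with $m(c;1,\ell/\Lambda)\le k$ in $H$.
\end{lemma}
\begin{proof}
We work in $H^*$. For each power of two $X\in[1,2\pi N/\Lambda]$, split $\T$
into blocks of length between $3X$ and $6X$. A block succeeds if its central
part of length $X$ contains a point $c$ with $m(c;1,X)\le k$. For given $X$
these events are independent. By Lemmas~\ref{lem:free}--\ref{lem:crit}, each has
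probability $\Omega(1/L)$. So with probability $1-ne^{-\Omega(L^2)}$, there is
no $X$ for which $\lceil L^3\rceil$ consecutive blocks fail.

Given $\ell$, take $X\in[\ell/\Lambda,2\ell/\Lambda)$. An arc of length $\ell/3$
contains $\Omega(L^4)$ consecutive blocks, so one of them succeeds.
Lemma~\ref{lem:couple}(b) transfers the result to $H$.
\end{proof}

We now split the circle recursively at these points. The strategy follows the
comparison of treewidth with maximum matching width by Vatshelle \cite{Vat}.

\begin{lemma}\label{lem:split}
Let $\alpha=1$. Whp, $\tw(G)\le3k+(1+o(1))L/\ln L$.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:couple}(a), \ref{lem:crowd}(b) and
\ref{lem:dense}. The cops maintain an arc $J=[a,b)$ of length $\ell$ that
contains the robber. For $x\in\{a,b\}$ they also maintain a set $U_x$ of at most
$k$ nodes that covers the edges over $x$ with both weights below
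$\ell/\Lambda$. They occupy
\[
B(J)=U_a\cup U_b\cup Z(a;\ell/\Lambda,\ell)\cup Z(b;\ell/\Lambda,\ell).
\]
At the start, $J$ is the whole circle, and $a=b$ is a point from
Lemma~\ref{lem:dense}.

The set $B(J)$ covers all edges that leave $J$. Indeed, such an edge passes over
an end of $J$, say $a$. If both weights are below $\ell/\Lambda$, then $U_a$
covers it. If both exceed $\ell$, then its endpoint in $J$ lies in
$Z(a;\ell/\Lambda,\ell)$. In the remaining case its heavier endpoint lies in
that set, by \eqref{eq:len}.

If $\ell\ge1$, choose $c$ in the middle third of $J$, together with $U_c$, by
Lemma~\ref{lem:dense}. (For $\ell<\Lambda$, take the midpoint and
$U_c=\emptyset$.) The cops additionally occupy $B([a,c))$ and $B([c,b))$. The
robber is now confined to one of these two arcs, which becomes the new $J$, and
all cops outside the new $B(J)$ are lifted. Each cop used in this step stands in
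$U_x$ or in $Z(x;\ell/(3\Lambda),\ell)$ for some $x\in\{a,b,c\}$. So there are
at most $3k+(1+o(1))L/\ln L$ of them.

Eventually $\ell<1$. Then every node in $J$ belongs to
$Z(a;\ell/\Lambda,\ell)$, and the robber is caught.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
For $\alpha=1$ and $\nu\le\nu_c$, the upper bound is Lemma~\ref{lem:split} with
$k=0$. For $\alpha>1$, let $J_v=\{x:|x-x_v|\le3w_v\}$. By \eqref{eq:len},
Lemma~\ref{lem:arcs} applies. Since $\Ex w_v=O(1)$, the expected number of arcs
that contain $0$ or meet a given unit arc is $O(1)$. The upper bound follows
from \eqref{eq:load} and a union bound.

For the lower bound, split $\T$ into $\Theta(n)$ equal arcs of length at most
$\frac12$. By \eqref{eq:adj} with $w=w'=1$ and monotonicity, the nodes in each
arc form a clique. When $n$ balls are thrown into $\Theta(n)$ bins, the maximum
load is whp $(1+o(1))L/\ln L$ \cite{RS}.
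\end{proof}

\section{Logarithmic Upper and Lower Bound}\label{sec:log}

Let $\alpha=1$ and $\nu>\nu_c$. In Lemma~\ref{lem:split} the cops hold three
cheap cuts. They could instead hold one cheap cut and move a second one through
all angles. We show that the better of these two strategies is optimal.

Given $\eps>0$, we take a large constant $K$ and put $X_j=W^{j/K}$ for
$0\le j\le K$. By \eqref{eq:dom} and Lemma~\ref{lem:crowd}(a), whp we have, in
$H$ and in $H^*$,
\begin{equation}\label{eq:thin}
m(x;X_{j-1},X_j)\le\eps L\quad\text{and}\quad|Z(x;X)|=o(L)
\end{equation}
for all $x$, $j$ and $X\in[1,W]$. In particular, the errors in \eqref{eq:add} and
\eqref{eq:shift} are $o(L)$. The next lemma finds angles that are expensive in
all layers and have no unusually cheap cut nearby.

\begin{lemma}\label{lem:hard}
For every $\eps>0$, whp $H$ has the following properties.
\begin{enumerate}
\item[(a)] $(\gamma_--\eps)L\le m(y;1,W)\le(\gamma_++\eps)L$ for all $y\in\T$.
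\item[(b)] There are points $x_1,x_2,x_3$ at mutual distance at least $N/2$ such
that, for all $i$, all $X\in[1,W]$ and all $y$ with $|y-x_i|\le3X$,
\[
m(y;X,W)\ge\gamma_+\ln(W/X)-\eps L,\qquad m(y;1,X)\ge\gamma_-\ln X-\eps L.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:couple}(c), it suffices to prove this for $H^*$, for small
$\eps$, and with errors $O(\eps L)$. Assume $K\ge1/\eps$.

(a) We have $I_-(\gamma_--\eps)>1$, $I_+(\gamma_++\eps)>1$ and
$\ln W=(1-o(1))L$. So for fixed $y$, the ratio $m(y;1,W)/\ln W$ lies outside
$[\gamma_--\eps,\gamma_++\eps]$ with probability $o(1/n)$. Take a union bound
over a grid of $O(n)$ points with mesh at most $1$, and apply \eqref{eq:shift}.

(b) Let $z_K$ be one of three fixed, equally spaced points. For $j=K,\dots,1$,
let $z_{j-1}$ maximize $m(\cdot\,;X_{j-1},X_j)$ among the points within distance
$X_j$ of $z_j$, with ties broken by a fixed rule. Then $z_j$ depends only on the
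nodes of weight at least $X_j$. We put $x_i=z_0$, so that $|x_i-z_j|\le2X_j$
for all $j$. As $W=o(N)$, the three resulting points are far enough apart.

Condition on $z_j$. The arc searched for $z_{j-1}$ contains $\Omega(L)$ disjoint
blocks of length $3X_j/L$. Apply Lemma~\ref{lem:ray}, scaled by $X_{j-1}$, to
the middle third of each block and the layer $[X_{j-1},X_j/L)$. These trials are
independent, so whp
\[
m(z_{j-1};X_{j-1},X_j)\ge(\gamma_+-\eps)L/K-o(L).
\]
By \eqref{eq:shift}, the same bound holds at $x_i$. Now let
$X_{j-1}\le X\le X_j$ and $|y-x_i|\le3X$. Summing over the layers above $X_j$,
\[
m(y;X,W)\ge m(x_i;X_j,W)-o(L)\ge(\gamma_+-\eps)(1-j/K)L-o(L).
\]
This is at least $\gamma_+\ln(W/X)-O(\eps L)$.

For the second inequality, recall that $z_j$ is independent of the nodes of
weight below $X_j$. We argue as in (a), with a union bound over $O(X_j)$ grid
points. Whp, for each $j\ge1$, all $y$ within distance $5X_j$ of $z_j$ satisfy
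$m(y;1,X_j)\ge(\gamma_--\eps)\ln X_j-o(L)$. This includes the points $y$ in
question. By \eqref{eq:add} and \eqref{eq:thin}, passing from $X_j$ to $X$ loses
at most $\eps L+o(L)$.
\end{proof}

It remains to show that one bag has to pay for three cuts. This is the second
use of Lemma~\ref{lem:under}.

\begin{lemma}\label{lem:bramble}
Let three points at mutual distance at least $N/2$ divide $\T$ into closed arcs
$A_1,A_2,A_3$. For large $n$, there are points $y_i\in A_i$ and a set $S$ of at
most $\tw(H)+1$ nodes that covers all edges of $H$ passing over $y_1$, $y_2$ or
$y_3$.
\end{lemma}
\begin{proof}
Consider the connected node sets $P$ for which the arcs of the edges inside $P$
together contain some $A_i$. We claim that they form a bramble. Let $P,P'$ be
two of them. Any two of the $A_i$ intersect, so the arcs of an edge of $P$ and an
edge of $P'$ intersect. By symmetry we may assume that a node of $P'$ lies in
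the arc $J$ of an edge of $P$. As $J$ has length below $W=o(N)$, some node of
$P'$ lies outside $J$. Since $P'$ is connected, one of its edges has exactly one
endpoint in $J$. By Lemma~\ref{lem:under}, $P$ and $P'$ touch.

Let $S$ be a set of at most $\tw(H)+1$ nodes that meets all members of this
bramble. Suppose that every point of $A_i$ lies in the arc of an edge of $H-S$,
and take a minimal set of edges with this property. Along $A_i$, consecutive
arcs intersect and are not nested. By Lemma~\ref{lem:under}, the endpoints of
these edges form a connected set. It belongs to the bramble and avoids $S$, a
contradiction. So each $A_i$ contains a suitable point $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The constants are positive and finite by \eqref{eq:gamma} and
Lemma~\ref{lem:crit}. By Lemma~\ref{lem:couple}(a), whp $\tw(G)=\tw(H)+o(L)$.
Fix $\eps>0$, and assume \eqref{eq:thin} and the conclusions of
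Lemmas~\ref{lem:dense}--\ref{lem:hard}.

\emph{Upper bound.} Lemma~\ref{lem:split} gives
$\tw(G)\le(3\gamma_-+O(\eps))L$. We describe the second strategy on $H$. For
$x\in\T$, let $U_j(x)$ be a cover of size $m(x;X_{j-1},X_j)$ for the edges over
$x$ within the $j$-th layer. Put
\[
U(x)=\bigcup_{j=1}^K\big(U_j(x)\cup Z(x;X_j)\big).
\]
This set covers all edges over $x$, and $|U(x)|\le m(x;1,W)+o(L)$ by
\eqref{eq:add} and \eqref{eq:thin}. Apply Lemma~\ref{lem:dense} with
$\ell=\pi N$. Since $W\Lambda/N$ is polylogarithmic, \eqref{eq:dom},
\eqref{eq:add} and Lemma~\ref{lem:crowd}(a) then give a point $x_0$ with
$m(x_0;1,W)\le(\gamma_-+\eps+o(1))L$. Arcs of edges are closed, so after a small
shift we may assume that no node has position $x_0$.

The cops stay on $U(x_0)$ throughout. They also occupy $U(x)$, where $x$ moves
once around the circle from $x_0$, and the robber is kept in the arc ahead of
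$x$. To move $x$ to a point $x'$ just beyond the next node $v$, they first
occupy $v$. Now all edges over $x'$ are covered. They add the sets $Z(x';X_j)$,
and then replace $U_j(x)$ by $U_j(x')$ for one $j$ at a time, placing new cops
before lifting old ones. Finally they lift all cops outside
$U(x_0)\cup U(x')$. The edges over $x'$ stay covered during this exchange.

We have $|U_j(x')|\le|U_j(x)|+1$, and only one layer is covered twice at any
time. By \eqref{eq:thin} and Lemma~\ref{lem:hard}(a), at most
$(\gamma_-+\gamma_++O(\eps))L$ cops are used. The robber is caught before $x$
returns to $x_0$.

\emph{Lower bound.} Apply Lemma~\ref{lem:bramble} to the points from
Lemma~\ref{lem:hard}(b). If $y_1,y_2,y_3$ have mutual distances at least $2W$,
then edges over different $y_i$ share no node. Lemma~\ref{lem:hard}(a) gives
$|S|\ge3(\gamma_--\eps)L$.

Otherwise, say $d=|y_1-y_2|<2W$. The common end $x_i$ of $A_1$ and $A_2$ then
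lies between $y_1$ and $y_2$, and $y_3$ has distance at least $N/2$ from it. Put
$X=\max\{1,d/2\}$, so that $y_1$ and $y_2$ are within distance $2X$ of $x_i$. The
four edge sets in the following sum use pairwise disjoint sets of nodes, and $S$
covers all of them. By Lemma~\ref{lem:hard},
\begin{align*}
|S|&\ge m(y_1;1,X)+m(y_2;1,X)+m(y_1;X,W)+m(y_3;1,W)\\
&\ge2\gamma_-\ln X+\gamma_+\ln(W/X)+\gamma_-L-4\eps L\\
&\ge\big(\gamma_-+\min\{2\gamma_-,\gamma_+\}-4\eps-o(1)\big)L .
\end{align*}
Since $\eps$ was arbitrary, the bounds match.
\end{proof}

\begin{corollary}\label{cor:both}
The constant in Theorem~\ref{thm:log} equals $3\gamma_-$ for $\nu$ close to
$\nu_c$, and it tends to $0$ as $\nu\downarrow\nu_c$. For large $\nu$ it equals
$\gamma_-+\gamma_+<3\gamma_-$.
\end{corollary}
\begin{proof}
At $\lambda_c$ we have $I_-(0)\le1$, so $I_-(\gamma)<1$ for all $\gamma>0$ by
convexity. By \eqref{eq:super},
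$I_-(\gamma)=\inf_t\frac1t(12\lambda-\ln\Pr[m_t\le\gamma t])$, which is upper
semicontinuous in $\lambda$. Hence $\gamma_-\to0$ as
$\lambda\downarrow\lambda_c$, while $\gamma_+$ is positive and nondecreasing in
$\lambda$.

As $\lambda\to\infty$, we have $I_+(\gamma)\le-\ln\Pr[m_1\ge\gamma]\to0$, and so
$\gamma_+\to\infty$. By K\H{o}nig's theorem, $m_t$ is the size of a maximum
matching. One node changes it by at most $1$, and $m_t\ge b$ is certified by
$2b$ nodes. Talagrand's inequality \cite[Section~7.7]{AS}, applied to binomial
approximations of the Poisson process, gives
\[
\Pr[m_t\le a]\Pr[m_t\ge b]\le e^{-(b-a)^2/(8b)}
\qquad\text{for integers }0\le a<b.
\]
For $\gamma_-<\gamma<\gamma'<\gamma_+$ we obtain
$(\gamma'-\gamma)^2/(8\gamma')\le I_-(\gamma)+I_+(\gamma')<2$. Thus
$\gamma_+-\gamma_-\le4\sqrt{\gamma_+}$, and $\gamma_+<2\gamma_-$ once
$\gamma_+>64$.
\end{proof}

\section{Conclusion}

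We have found the asymptotic treewidth of hyperbolic random graphs for all
parameters. For $\beta<3$, sweeping a ray around the disc is asymptotically
optimal among all tree decompositions. For $\beta=3$, the order of the treewidth
changes exactly at the threshold for the giant component. Algorithms with
running time $2^{O(\tw)}n$ therefore whp take polynomial time for all
$\beta\ge3$, and time $n^{1+o(1)}$ in the range of Theorem~\ref{thm:sub}.

It remains open to evaluate $\gamma_-$ and $\gamma_+$, and to decide whether the
optimal strategy in Theorem~\ref{thm:log} switches only once as $\nu$ grows. At
positive temperature Lemma~\ref{lem:under} fails, so that model would need a
different argument.

\begin{thebibliography}{99}
\small
\bibitem{ACCFR} M.~Aizenman, J.~T. Chayes, L.~Chayes, J.~Fr\"ohlich, and
L.~Russo. On a sharp transition from area law to perimeter law in a system of
random surfaces. \emph{Comm. Math. Phys.}, 92, 1983.
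\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley,
3rd edition, 2008.
\bibitem{BMRS} S.~Baguley, Y.~Maus, J.~Ruff, and G.~Skretas. Hyperbolic random
graphs: clique number and degeneracy with implications for colouring. In
\emph{STACS}, 2025.
\bibitem{Big} J.~D. Biggins. Chernoff's theorem in the branching random walk.
\emph{J. Appl. Probab.}, 14, 1977.
\bibitem{BFFK} T.~Bl\"asius, P.~Fischbeck, T.~Friedrich, and M.~Katzmann.
Solving vertex cover in polynomial time on hyperbolic random graphs. In
\emph{STACS}, 2020.
\bibitem{BFK} T.~Bl\"asius, T.~Friedrich, and A.~Krohmer. Hyperbolic random
graphs: separators and treewidth. In \emph{ESA}, 2016.
\bibitem{BFM} M.~Bode, N.~Fountoulakis, and T.~M\"uller. On the largest
component of a hyperbolic model of complex networks. \emph{Electron. J.
Combin.}, 22(3):P3.24, 2015.
\bibitem{FM} N.~Fountoulakis and T.~M\"uller. Law of large numbers for the
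largest component in a hyperbolic model of complex networks. \emph{Ann. Appl.
Probab.}, 28:607--650, 2018.
\bibitem{FKclique} T.~Friedrich and A.~Krohmer. Cliques in hyperbolic random
graphs. In \emph{INFOCOM}, 2015.
\bibitem{FK} T.~Friedrich and A.~Krohmer. On the diameter of hyperbolic random
graphs. In \emph{ICALP}, pp. 614--625, 2015. Corrected version on arXiv,
December 2015.
\bibitem{GPP} L.~Gugelmann, K.~Panagiotou, and U.~Peter. Random hyperbolic
graphs: degree sequence and clustering. In \emph{ICALP}, pp. 573--585, 2012.
\bibitem{KM} M.~Kiwi and D.~Mitsche. Spectral gap of random hyperbolic graphs
and related parameters. \emph{Ann. Appl. Probab.}, 28, 2018.
\bibitem{Kri} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat, and
M.~Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E},
82:036106, 2010.
\bibitem{LM} A.~Li and T.~M\"uller. On the treewidth of random geometric graphs
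and percolated grids. \emph{Adv. Appl. Probab.}, 49, 2017.
\bibitem{MP} D.~Mitsche and G.~Perarnau. On treewidth and related parameters of
random geometric graphs. \emph{SIAM J. Discrete Math.}, 31, 2017.
\bibitem{MS} T.~M\"uller and M.~Staps. The diameter of KPKVB random graphs.
\emph{Adv. Appl. Probab.}, 51, 2019.
\bibitem{RS} M.~Raab and A.~Steger. ``Balls into bins'': a simple and tight
analysis. In \emph{RANDOM}, 1998.
\bibitem{ST} P.~D. Seymour and R.~Thomas. Graph searching and a min-max theorem
for tree-width. \emph{J. Combin. Theory Ser. B}, 58:22--33, 1993.
\bibitem{Vat} M.~Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis,
University of Bergen, 2012.
\end{thebibliography}

\end{document}
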